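\documentclass[reqno]{amsart}
\usepackage[left=3.2cm, right=3.2cm, bottom=4cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\U{\mathcal{U}}
\def\I{\mathcal{I}}
\def\SL{\mathrm{SL}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Extremizers on hyperboloids of higher degree]{Extremizers for adjoint Fourier restriction on hyperboloids of higher degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every non-endpoint $L^2\to L^p$ adjoint Fourier restriction inequality on a level set of a prehomogeneous polynomial has extremizers, and that extremizing sequences are precompact modulo symmetries. Examples include the group $\SL(N,\R)$ in the space of all matrices, the positive definite matrices of determinant one, the surface $\xi_1\cdots\xi_n=1$, and the hyperboloids of every signature. The known result for the Klein--Gordon hyperboloid in high dimensions relies on bilinear restriction estimates. We use Cayley's identity and a theorem of Kempf--Ness type instead, and so need no assumption on the degree or on the signs of the principal curvatures.
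\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setup}
This note concerns sharp Fourier restriction theory on noncompact hypersurfaces with a large group of linear symmetries. We first describe these surfaces.

\smallskip

Let $n\geq2$, and let $P$ be a nonzero real homogeneous polynomial of degree $r\geq2$ on $\R^n$. Set
$$\U:=\{\xi\in\R^n:P(\xi)\neq0\},\qquad \varrho(\xi):=|P(\xi)|^{1/r}.$$
We say that $P$ is {\it prehomogeneous} if there is a connected Lie subgroup $H\subset\SL(n,\R)$ such that:
\begin{enumerate}
\item[(i)] $H$ is closed under transposition;
\item[(ii)] $P\circ h=P$ for every $h\in H$;
\item[(iii)] every orbit of $H$ in $\U$ has dimension $n-1$.
\end{enumerate}
We assume this throughout. In suitable coordinates \cite{Mos}, it holds for the relative invariant of every real form of an irreducible regular prehomogeneous vector space \cite{Ki}. Thus it holds for nondegenerate quadratic forms, determinants, Pfaffians, the discriminant of binary cubics, and the cubic and quartic invariants of $E_6$ and $E_7$. It also holds for $\xi_1\cdots\xi_n$.

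\smallskip

The set $\{\varrho=1\}$ has finitely many connected components, each of which is an orbit of $H$. It carries the measure $\d\omega$ defined by the polar coordinates
\begin{equation}\label{polar}
\xi=t\omega,\qquad \d\xi=t^{n-1}\,\d t\,\d\omega,\qquad t=\varrho(\xi).
\end{equation}
Fix a nonempty union $\Sigma$ of these components. Let $\sigma$ be the restriction of $\d\omega$ to $\Sigma$, and let $\Omega:=\{t\omega:t>0,\ \omega\in\Sigma\}$. The {\it Fourier extension operator} on $\Sigma$ is
$$Tf(x):=\int_\Sigma e^{ix\cdot\xi}f(\xi)\,\d\sigma(\xi),$$
initially for compactly supported $f\in L^2(\Sigma)=L^2(\Sigma,\sigma)$. We study the inequality
\begin{equation}\label{ext}
\|Tf\|_{L^p(\R^n)}\leq{\bf C}_p\,\|f\|_{L^2(\Sigma)},
\end{equation}
where ${\bf C}_p\in(0,\infty]$ is the best constant. The set
$$\I:=\{p\in[2,\infty):{\bf C}_p<\infty\}$$
is an interval, and for $p\in\I$ we extend $T$ to $L^2(\Sigma)$ by continuity. An {\it extremizer} is a nonzero $f$ for which equality holds in \eqref{ext}. An {\it extremizing sequence} is a sequence of unit vectors $f_k\in L^2(\Sigma)$ with $\|Tf_k\|_p\to{\bf C}_p$.

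\smallskip

Let $G$ be the identity component of $\{g\in\SL(n,\R):P\circ g=P\}$. It preserves $\Sigma$ and $\sigma$. By a {\it symmetry} we mean an operator
\begin{equation}\label{sym}
Sf(\xi)=e^{iy\cdot\xi}f(g\xi),\qquad y\in\R^n,\ g\in G.
\end{equation}
Symmetries preserve both sides of \eqref{ext}.

\subsection{Main theorem}
Fanelli, Vega and Visciglia \cite{FVV} showed that non-endpoint $L^2$ extension inequalities have extremizers whenever the measure has compact support. Without compact support, the mass of an extremizing sequence may spread out along the surface, and one has to prove that it does not. For the upper sheet of the two-sheeted hyperboloid, this was done by Carneiro, Oliveira e Silva and Sousa \cite{COS} when $n=2,3$, using convolution estimates, and by Carneiro, Oliveira e Silva, Sousa and Stovall \cite{COSS} when $n\geq4$, using bilinear restriction theory. These are the results closest to ours. Quilodr\'an \cite{Q2} obtained extremizers at the endpoint $p=4$ for the one-sheeted hyperboloid in $\R^4$. The existence problem for the remaining quadrics of Strichartz \cite{St} is raised, for data in general Lebesgue spaces, by Bruce, Oliveira e Silva and Stovall \cite{BOS}. See \cite{NOT} for a survey.

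\smallskip

We know of no such existence result for the noncompact surfaces above when $r\geq3$. The following theorem treats all degrees at once.

\begin{theorem}\label{main}
Let $P$ be prehomogeneous, and let $p$ be an interior point of $\I$. Then \eqref{ext} has an extremizer. Moreover, for every extremizing sequence $\{f_k\}$ there are symmetries $S_k$ such that a subsequence of $\{S_kf_k\}$ converges in $L^2(\Sigma)$ to an extremizer.
\end{theorem}

The statement cannot include the endpoints of $\I$, since for the hyperboloid in $\R^3$ there are no extremizers at either of them \cite{Q1}. We do not address the endpoint problem here, nor orbits of higher codimension.

\smallskip

The interval $\I$ is governed by the {\it $b$-function} of $P$. This is the polynomial $b$ of degree $r$ in Cayley's identity
\begin{equation}\label{cayley}
P(\partial)|P|^{s+1}=\sgn(P)\,b(s)\,|P|^s\quad\text{on }\U,\qquad s\in\mathbb C,
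\end{equation}
whose proof is recalled in Section \ref{sec:prelim}. All the roots of $b$ are negative rational numbers \cite{Ka,Gy}. Set
$$\alpha:=-r\max\{s:b(s)=0\}>0.$$

\begin{proposition}\label{range}
The interval $\I$ contains every finite $p$ such that
$$\frac1{n+1}<\frac12-\frac1p<\frac\alpha{2n}.$$
Conversely, if $p\in\I$, then $\frac12-\frac1p\geq\frac1{n+1}$. If $\nabla P\neq0$ at some point of $\partial\Omega$, then also $\frac12-\frac1p\leq\frac r{2n}$.
\end{proposition}

For quadrics this is contained in \cite{St}. We include it to make Theorem \ref{main} explicit. In each of the following examples $\alpha=r$ (the $b$-functions can be found in \cite{CSS,Ki}), and the interior of $\I$ is exactly $\frac{2(n+1)}{n-1}<p<p^*$. Here $N\geq2$, and spaces of matrices carry the trace inner product.

\begin{center}
\renewcommand{\arraystretch}{1.45}
\begin{tabular}{l|c|c|c}
$P$ & $n$ & $b(s)$, up to a constant & $p^*$\\ \hline
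indefinite nondegenerate quadratic form & $n$ & $(s+1)(s+\frac n2)$ & $\frac{2n}{n-2}$\\
$\det$, all $N\times N$ matrices & $N^2$ & $\prod_{j=0}^{N-1}(s+1+j)$ & $\frac{2N}{N-1}$\\
$\det$, symmetric $N\times N$ matrices & $\frac{N(N+1)}2$ & $\prod_{j=0}^{N-1}(s+1+\frac j2)$ & $\frac{2(N+1)}{N-1}$\\
Pfaffian, skew $2N\times2N$ matrices & $N(2N-1)$ & $\prod_{j=0}^{N-1}(s+1+2j)$ & $\frac{2N-1}{N-1}$\\
$\xi_1\cdots\xi_n$ & $n$ & $(s+1)^n$ & $\infty$
\end{tabular}
\end{center}

The surface $\Sigma=\SL(N,\R)$ shows why a new argument is needed. Its principal curvatures have both signs, it contains affine subspaces of dimension $N(N-1)/2$, and its points have noncompact stabilizers in $G$. Its asymptotic cone has one stratum for each rank. The decomposition into caps and sectors of \cite{COSS}, and the bilinear estimates attached to it, have no evident counterpart here.

\smallskip

We work in physical space instead. Cayley's identity lets us replace the singular kernel of $TT^*$ by a bounded kernel supported where $|P|\simeq1$, with a small error. After that we can discard all oscillation. What remains is a question about sets $E$ in which many pairs satisfy $|P(x-y)|\simeq1$, and we show that such a set has a substantial part in the image of a fixed ball under a symmetry.

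\smallskip

Several of the tools have a history. The Fourier analysis of powers of $P$ by means of \eqref{cayley} goes back to Sato and Shintani \cite{SS}, and prehomogeneous vector spaces were used in restriction theory by Mockenhaupt \cite{Mo}. Proposition \ref{range} is proved by the dyadic method of Tomas \cite{To}. The passage from many incidences to an ellipsoid, through a Jacobian computation, follows an idea from Christ's study of quasiextremals \cite{Ch}. Real geometric invariant theory has been applied to averaging operators by Gressman \cite{Gr}. The last step, in which a nonzero weak limit is upgraded to an extremizer, is the one used in \cite{FVV,COS,COSS}.

\subsection{Outline}
Section \ref{sec:prelim} collects the algebraic facts that we need, including a criterion for a matrix to lie within bounded distance of $G$. In Section \ref{sec:decomp} we decompose $\sigma$ into bounded functions with bounded Fourier transforms, and prove Proposition \ref{range}. The geometric step is carried out in Section \ref{sec:ellipsoid}. These ingredients are combined in Section \ref{sec:refined} to give a refined restriction estimate and an inverse theorem for \eqref{ext}. Theorem \ref{main} is deduced in Section \ref{sec:cc}.

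\subsection{Notation}
We write $X\lesssim Y$ if $X\leq CY$ for a constant $C$ which depends only on $P$, $\Sigma$, $p$, and on auxiliary objects chosen once and for all. The ball of radius $R$ about the origin is $B_R$, and $g^{-T}$ is the inverse transpose of $g$. We use the conventions
$$\widehat F(\xi)=\int e^{-ix\cdot\xi}F(x)\,\d x,\qquad \check\mu(x)=\int e^{ix\cdot\xi}\,\d\mu(\xi).$$
For $\Lambda>1$, we set $W_\Lambda:=\{x\in\R^n:\Lambda^{-1}\leq\varrho(x)\leq\Lambda\}$.

\section{Preliminaries}\label{sec:prelim}

\subsection{The gradient map}
By (iii), an $H$-invariant homogeneous function on $\U$ is a constant multiple of a power of $\varrho$ on each component of $\U$. In particular,
\begin{equation}\label{invariants}
\text{every $H$-invariant homogeneous polynomial of degree $kr$ is a multiple of $P^k$.}
\end{equation}
By (i) and (ii), the polynomial $P(\nabla P)$ and the operator $P(\partial)$ are $H$-invariant. Hence
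\begin{equation}\label{b0}
P(\nabla P)=b_0P^{r-1}
\end{equation}
for some constant $b_0$. At a point $x$ where $|P|$ is maximal on the unit sphere, $\nabla P(x)=rP(x)x$. Therefore $b_0=r^rP(x)^2>0$.

Likewise, \eqref{invariants} shows that $P(\partial)P^{k+1}$ is a multiple of $P^k$ for every integer $k\geq0$. By the chain rule, $\sgn(P)|P|^{-s}P(\partial)|P|^{s+1}$ is a polynomial in $s$ of degree $r$, with leading coefficient $b_0$. We have just seen that it is independent of the point of $\U$ when $s=0,1,2,\ldots$, so this is true for all $s$. This proves \eqref{cayley}.

\smallskip

Define
$$\iota(x):=\nabla\log|P|(x)=\frac{\nabla P(x)}{P(x)},\qquad x\in\U.$$

\begin{lemma}\label{iota}
The following statements hold.
\begin{enumerate}
\item[(a)] The map $\iota$ is a diffeomorphism of $\U$, with $\iota\circ\iota=\mathrm{id}$ and $P(\iota(x))=b_0/P(x)$.
\item[(b)] On each component of $\U$, $|\det D\iota|$ is a positive constant multiple of $\varrho^{-2n}$.
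\item[(c)] The group $G$ is closed under transposition, and $\iota(gx)=g^{-T}\iota(x)$ for $g\in G$.
\item[(d)] The hypersurface $\{\varrho=1\}$ has nonvanishing Gaussian curvature.
\end{enumerate}
\end{lemma}

\begin{proof}
The formula for $P\circ\iota$ is \eqref{b0}, and the formula in (c) is the chain rule. The map $\iota$ is homogeneous of degree $-1$. For $X$ in the Lie algebra of $H$, we thus have
$$D\iota(x)\,Xx=-X^T\iota(x),\qquad D\iota(x)\,x=-\iota(x).$$
By (i) and (iii), the right-hand sides span $\R^n$. So the symmetric matrix $D\iota(x)$ is invertible. Its determinant is $H$-invariant and homogeneous of degree $-2n$, which gives (b).

Differentiating the identity $\log|P(\iota(x))|=\log b_0-\log|P(x)|$, we obtain
$$D\iota(x)\,\iota(\iota(x))=-\iota(x)=D\iota(x)\,x.$$
Hence $\iota(\iota(x))=x$, and (a) follows.

If $g\in G$, then $P(g^{-T}\iota(x))=b_0/P(gx)=P(\iota(x))$ for all $x\in\U$. Thus $g^{-T}$ preserves $P$. Since $G$ is connected, (c) follows.

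Finally, the tangent space $\iota(x)^\perp$ of the level set through $x$ is the orthogonal complement of $x$ with respect to the form $D\iota(x)$, and $x\cdot D\iota(x)x=-r\neq0$. So this form is nondegenerate on the tangent space, where it is a nonzero multiple of the second fundamental form.
\end{proof}

A direct computation gives $T(Sf)(x)=Tf(g^{-T}(x+y))$ for the symmetry \eqref{sym}. By (c), symmetries therefore act on $Tf$ through all the changes of variable $x\mapsto y+gx$ with $y\in\R^n$ and $g\in G$.

\subsection{Matrices that keep $P$ bounded}
On real homogeneous polynomials of a given degree we use the inner product $\langle A,B\rangle:=A(\partial)B$. It satisfies
$$\langle A\circ M,B\rangle=\langle A,B\circ M^T\rangle,\qquad\langle x_jA,B\rangle=\langle A,\partial_jB\rangle.$$
We will use the real Kempf--Ness theorem in the following form \cite{RS}, \cite[Theorem 1.1(i)]{BL}: if $\|P\|\leq\|P\circ M\|$ for all $M\in\SL(n,\R)$, then the orbit $\{P\circ M:M\in\SL(n,\R)\}$ is closed.

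\begin{lemma}\label{proper}
For every $C$ there exists $R$ with the following property. If $M\in\SL(n,\R)$ and $\|P\circ M\|\leq C$, then $M=gM_0$ for some $g\in G$ and some matrix $M_0$ with $\|M_0\|\leq R$.
\end{lemma}

\begin{proof}
Consider the symmetric matrix $\Gamma$ with entries $\Gamma_{ij}=\langle\partial_iP,\partial_jP\rangle$. For every matrix $X$,
\begin{equation}\label{moment}
\frac{\d}{\d t}\Big|_{t=0}\langle P\circ e^{tX},P\rangle=\tr(X\Gamma).
\end{equation}
We claim that $\Gamma$ is a multiple of the identity. For $h\in H$ and $v,w\in\R^n$, we have $\partial_{hv}P=(\partial_vP)\circ h^{-1}$ and $\partial_{h^{-T}w}P=(\partial_wP)\circ h^T$. Hence $hv\cdot\Gamma h^{-T}w=v\cdot\Gamma w$, and so $\Gamma$ commutes with $H^T=H$. Then $P\circ e^{t\Gamma}$ is $H$-invariant, and by \eqref{invariants} it equals $e^{ct}P$ for some $c\in\R$. Taking the Hessian of the logarithm gives
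$$e^{t\Gamma}\,D\iota(e^{t\Gamma}x)\,e^{t\Gamma}=D\iota(x).$$
Comparing determinants with the help of Lemma \ref{iota}(b), we find that $\tr\Gamma=cn/r$. On the other hand, \eqref{moment} with $X=\Gamma$ and with $X=I$ yields
$$\tr(\Gamma^2)=c\|P\|^2,\qquad\tr\Gamma=r\|P\|^2.$$
Consequently $n\tr(\Gamma^2)=(\tr\Gamma)^2$, which proves the claim.

If $X$ is symmetric and traceless, the function $t\mapsto\|P\circ e^{tX}\|^2$ is a positive combination of exponentials, hence convex. By \eqref{moment} and the claim, its derivative vanishes at $t=0$. The polar decomposition now shows that $\|P\|\leq\|P\circ M\|$ for every $M\in\SL(n,\R)$. So the orbit of $P$ is closed.

Let $G^*$ be the stabilizer of $P$ in $\SL(n,\R)$. A closed orbit is locally compact, and so, by the open mapping theorem for transitive actions, $M\mapsto P\circ M$ induces a homeomorphism from $G^*\backslash\SL(n,\R)$ onto the orbit. The elements of the orbit with norm at most $C$ form a compact set, which is therefore covered by the image of a compact subset of $\SL(n,\R)$. This proves the lemma with $G^*$ in place of $G$. It remains to note that $G$ has finite index in the real algebraic group $G^*$.
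\end{proof}

\section{Beginning of the proof: decomposition of the measure}\label{sec:decomp}

By \eqref{polar},
\begin{equation}\label{growth}
\sigma(B_R)=n\,\big|\{\xi\in\Omega:\varrho(\xi)\leq1,\ |\xi|\leq R\varrho(\xi)\}\big|\lesssim R^n.
\end{equation}
Thus $K:=\check\sigma$ is a tempered distribution. In general it is singular on the cone $\{P=0\}$. The purpose of this section is to prove the following result.

\begin{proposition}\label{decomp}
There exist an integer $m$ and bounded functions $\mu_j$ on $\R^n$, $j\in\Z$, such that $\sigma=\sum_j\mu_j$ in the sense of tempered distributions, each $L_j:=\check\mu_j$ is a bounded function, and
\begin{align}
\|\mu_j\|_\infty&\lesssim2^{-j},&\|L_j\|_\infty&\lesssim2^{j\frac{n-1}2},&&\text{if }j<0,\label{far}\\
\|\mu_j\|_\infty&\lesssim(1+j)^me^{-\alpha j},&\|L_j\|_\infty&\lesssim(1+j)^me^{(n-\alpha)j},&&\text{if }j\geq0.\label{near}
\end{align}
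Moreover, for each fixed $j$,
\begin{equation}\label{vanish}
\lim_{\Lambda\to\infty}\|L_j\|_{L^\infty(\R^n\setminus W_\Lambda)}=0.
\end{equation}
\end{proposition}

\subsection{The kernel}
We begin with two rough estimates, which use only invariance and curvature.

\begin{lemma}\label{kernel}
On $\U$, the distribution $K$ is a continuous function, and
\begin{equation}\label{Kbound}
|K(x)|\lesssim\varrho(x)^{-n}\ \text{ if }\varrho(x)\leq1,\qquad
|K(x)|\lesssim\varrho(x)^{-\frac{n-1}2}\ \text{ if }\varrho(x)\geq1.
\end{equation}
For every sufficiently large integer $k$, the distribution $P^kK$ is a locally bounded function on all of $\R^n$.
\end{lemma}

\begin{proof}
Fix a component $\Sigma'$ of $\{\varrho=1\}$. The distribution $K$ is $H$-invariant. So in the coordinates \eqref{polar} on the cone over $\Sigma'$, all its derivatives in $\omega$ vanish, and it is a distribution $\kappa$ in the variable $t$ alone.

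Choose $\psi\in C_c^\infty(\Sigma')$ with $\int\psi\,\d\omega=1$, and let $\d\nu=\psi\,\d\omega$. By Lemma \ref{iota}(d) and stationary phase,
$$|\check\nu(\zeta)|\lesssim(1+|\zeta|)^{-\frac{n-1}2}.$$
The normals to $\supp\psi$ point in the directions of $\pm\iota(\supp\psi)$, which is a compact subset of $\U$. By nonstationary phase, there is a constant $C_0$ such that
$$|\check\nu(\zeta)|\lesssim(1+|\zeta|)^{-n-1}\qquad\text{if }|\zeta|\geq C_0\varrho(\zeta).$$
The second bound applies to $\zeta=t\xi$ whenever $\xi\in\Sigma$ and $|\xi|\geq C_0$. Testing $K$ against functions of the form $a(t)\psi(\omega)$, with $a\in C_c^\infty(0,\infty)$, we obtain
$$\kappa(t)=\int_\Sigma\check\nu(t\xi)\,\d\sigma(\xi).$$
By \eqref{growth}, the integral converges absolutely and locally uniformly in $t>0$. Since $|\xi|\gtrsim1$ on $\Sigma$,
$$|\kappa(t)|\lesssim(1+t)^{-\frac{n-1}2}+\int_\Sigma(1+t|\xi|)^{-n-1}\,\d\sigma(\xi).$$
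The last integral is $O(t^{-n})$, again by \eqref{growth}. This proves \eqref{Kbound}.

Now take $k_0\geq n/r$. By \eqref{Kbound}, the restriction of $P^{k_0}K$ to $\U$, extended by zero, is a locally bounded function of polynomial growth. It differs from $P^{k_0}K$ by a tempered distribution supported in $\{P=0\}$. This difference has some finite order $l$, and so it is annihilated by $P^{l+1}$ \cite[Theorem 2.3.3]{Ho}. Any $k>k_0+l$ will do.
\end{proof}

Fix such a $k$, divisible by $4$, and set
$$m:=rk>n,\qquad Q:=P^kK.$$
Then, almost everywhere,
\begin{equation}\label{Qbound}
|Q(x)|\lesssim\varrho(x)^{m-n}\ \text{ if }\varrho(x)\leq1,\qquad
|Q(x)|\lesssim\varrho(x)^{m-\frac{n-1}2}\ \text{ if }\varrho(x)\geq1.
\end{equation}

\subsection{Removing the singularity}
Given a compactly supported distribution $w$ on $\R$, define a tempered distribution $[w]$ on $\R^n$ by
$$\langle[w],\phi\rangle:=\langle w,\phi^\sharp\rangle,\qquad\phi^\sharp(\tau):=e^{n\tau}\int_\Sigma\phi(e^\tau\omega)\,\d\sigma(\omega).$$
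The function $\phi^\sharp$ is smooth whenever $\phi$ is a Schwartz function. Note that $[\delta]=\sigma$. If $w\in C_c^\infty(\R)$, then $[w]$ is the smooth function $w(\log\varrho)\one_\Omega$, and
\begin{equation}\label{avg}
[w]^\vee=\int_\R K(e^\tau\,\cdot\,)\,e^{n\tau}w(\tau)\,\d\tau.
\end{equation}
Consider the polynomial
$$\beta(z):=\prod_{l=0}^{k-1}b\Big(\frac zr+l\Big).$$
It has degree $m$, and its roots lie in $(-\infty,-\alpha]$. We write $\beta(D)$ for the differential operator $\beta(\d/\d\tau)$.

\begin{lemma}\label{cancel}
If $w\in C_c^\infty(\R)$, then $[\beta(D)w]^\vee$ is the function
\begin{equation}\label{Qavg}
x\mapsto\int_\R Q(e^\tau x)\,e^{n\tau}w(\tau)\,\d\tau.
\end{equation}
\end{lemma}

\begin{proof}
Since $k$ is even, $k$ applications of \eqref{cayley} give $P(\partial)^k\varrho^{z+m}=\beta(z)\varrho^z$ on $\U$, for all $z\in\mathbb C$. By Fourier inversion in the variable $\tau=\log\varrho$,
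$$P(\partial)^k[e^{m\tau}w]=[\beta(D)w]$$
on $\U$. Both sides are smooth on $\R^n$ and vanish near $\{P=0\}$, so the identity holds everywhere. On the Fourier side, $P(\partial)^k$ becomes multiplication by $P(-ix)^k=P(x)^k$. Now apply \eqref{avg} to $e^{m\tau}w$, and use that $e^{m\tau}P(x)^k=P(e^\tau x)^k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{decomp}]
Let $\Phi$ be the fundamental solution of $\beta(D)$ supported in $[0,\infty)$. On $(0,\infty)$ it solves $\beta(D)\Phi=0$, and it vanishes to order $m-1$ at the origin. For $0\leq l\leq m-1$, we therefore have
\begin{equation}\label{Phi}
|\Phi^{(l)}(\tau)|\lesssim\tau^{m-1-l}\quad(0<\tau\leq1),\qquad
|\Phi^{(l)}(\tau)|\lesssim(1+\tau)^me^{-\alpha\tau}\quad(\tau>0).
\end{equation}
Fix a smooth function $\chi$ with $\chi=1$ on $(-\infty,\frac12]$ and $\chi=0$ on $[1,\infty)$. Let $\chi_j(\tau):=\chi(2^{-j}\tau)$ for $j\leq0$, and $\chi_j(\tau):=\chi(\tau-j)$ for $j\geq0$. Define
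$$w_j:=(\chi_{j+1}-\chi_j)\Phi,\qquad v_j:=\beta(D)w_j,\qquad\mu_j:=[v_j].$$
The functions $w_j$ and $v_j$ are smooth. They are supported in $[2^{j-1},2^{j+1}]$ if $j<0$, and in $[j,j+2]$ if $j\geq0$. In the Leibniz expansion of $v_j$, the terms in which the cutoff is not differentiated add up to zero. So \eqref{Phi} gives
\begin{align}
\|w_j\|_\infty&\lesssim2^{j(m-1)},\qquad\|v_j\|_\infty\lesssim2^{-j},&&\text{if }j<0,\label{wfar}\\
\|w_j\|_\infty&+\|v_j\|_\infty\lesssim(1+j)^me^{-\alpha j},&&\text{if }j\geq0.\label{wnear}
\end{align}
These include the bounds on $\mu_j$ in \eqref{far} and \eqref{near}.

\smallskip

\noindent{\it Step 1: convergence.} For $J\geq1$,
$$\sum_{-J\leq j<J}v_j=\beta(D)(\chi_J\Phi)-\beta(D)(\chi_{-J}\Phi).$$
The first term on the right equals $\delta$ plus a smooth compactly supported function of size $O(J^me^{-\alpha J})$. Hence its image under $[\,\cdot\,]$ tends to $\sigma$. The functions $\chi_{-J}\Phi$ are supported in $[0,1]$ and tend to zero in $L^1$. Hence the image of the second term tends to zero. Thus $\sum_j\mu_j=\sigma$.

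\smallskip

\noindent{\it Step 2: kernel bounds.} By Lemma \ref{cancel}, $L_j$ is a function. Together with \eqref{avg}, that lemma gives two formulas for it on the set $\U$, which has full measure:
\begin{equation}\label{two}
L_j(x)=\int Q(e^\tau x)\,e^{n\tau}w_j(\tau)\,\d\tau=\int K(e^\tau x)\,e^{n\tau}v_j(\tau)\,\d\tau.
\end{equation}
We use the first when $\varrho(x)$ is small and the second when it is large.

Let $j<0$. By \eqref{wfar}, $\|w_j\|_1\lesssim2^{jm}$ and $\|v_j\|_1\lesssim1$. If $\varrho(x)\leq2^{-j}$, then \eqref{Qbound} gives
$$|L_j(x)|\lesssim2^{-j(m-\frac{n-1}2)}\,2^{jm}=2^{j\frac{n-1}2}.$$
If $\varrho(x)\geq2^{-j}$, the same bound follows from \eqref{Kbound}. This proves \eqref{far}.

Let $j\geq0$ and $\tau\in[j,j+2]$. If $\varrho(x)\leq e^{-j}$, then $|Q(e^\tau x)|\lesssim1$. If $\varrho(x)\geq e^{-j}$, then $|K(e^\tau x)|\lesssim1$. In both cases \eqref{wnear} and \eqref{two} yield \eqref{near}.

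Finally, for fixed $j$, the two formulas in \eqref{two} show that $L_j=O(\varrho^{m-n})$ as $\varrho\to0$, and that $L_j=O(\varrho^{-\frac{n-1}2})$ as $\varrho\to\infty$. This gives \eqref{vanish}.
\end{proof}

For every Schwartz function $F$, we now have
\begin{equation}\label{form}
\int_\Sigma|\widehat F|^2\,\d\sigma=\sum_{j\in\Z}\int\mu_j|\widehat F|^2\,\d\xi,\qquad
\int\mu_j|\widehat F|^2\,\d\xi=\iint L_j(x-y)F(y)\overline{F(x)}\,\d x\,\d y.
\end{equation}

\subsection{The range of exponents}

\begin{proof}[Proof of Proposition \ref{range}]
Let $\theta=1-\frac2p$. By the Riesz--Thorin theorem, convolution with $L_j$ maps $L^{p'}$ to $L^p$ with norm $O(\|\mu_j\|_\infty^{1-\theta}\|L_j\|_\infty^\theta)$. By Proposition \ref{decomp}, this is
$$O\big(2^{j(\theta\frac{n+1}2-1)}\big)\quad\text{for }j<0,\qquad O\big((1+j)^me^{j(n\theta-\alpha)}\big)\quad\text{for }j\geq0.$$
These bounds are summable if $\frac2{n+1}<\theta<\frac\alpha n$. In that case \eqref{form} gives $\|\widehat F\|_{L^2(\Sigma)}\lesssim\|F\|_{p'}$, and \eqref{ext} follows by duality.

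The first necessary condition comes from the usual Knapp example on a small cap of $\Sigma$. For the second, let $\xi_0\in\partial\Omega$ with $\nabla P(\xi_0)\neq0$. Near $\xi_0$, the cone $\Omega$ contains one side of the smooth hypersurface $\{P=0\}$. So, for large $\lambda$, the points of $\Omega\cap(\xi_0+B_1)$ at which $\frac12\leq\lambda\varrho\leq1$ form a set of measure $\gtrsim\lambda^{-r}$. Dilating this set by $\lambda$ and using the identity in \eqref{growth}, we get $\sigma(B_R)\gtrsim R^{n-r}$ for large $R$. If $f=\one_{\Sigma\cap B_R}$, then $|Tf|\gtrsim\sigma(B_R)$ on $B_{1/R}$. Hence \eqref{ext} forces $R^{\frac{n-r}2-\frac np}\lesssim1$, that is, $\frac12-\frac1p\leq\frac r{2n}$.
\end{proof}

\section{Pairs of points and ellipsoids}\label{sec:ellipsoid}

The set $W_\Lambda$ contains $gB$ for every $g\in G$, where $B$ is any ball contained in $W_\Lambda$. This gives many sets of bounded measure in which a fixed proportion of the pairs of points have their difference in $W_\Lambda$. The next result says that every such set has a substantial part of this shape.

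\begin{proposition}\label{geom}
Let $\Lambda>1$ and $\eta>0$. There exist $R<\infty$ and $c>0$ with the following property. If $E\subset\R^n$ is a bounded measurable set with $|E|\leq1$ and
\begin{equation}\label{pairs}
\big|\{(x,y)\in E\times E:x-y\in W_\Lambda\}\big|\geq\eta,
\end{equation}
then there are $y\in\R^n$ and $g\in G$ such that $|E\cap(y+gB_R)|\geq c$.
\end{proposition}

\begin{proof}
In this proof, $R_1,R_2$ and all implicit constants may depend on $\Lambda$ and $\eta$, but not on $E$. For $y\in\R^n$, let $\nu_y$ be the image under $\iota$ of Lebesgue measure on $(E-y)\cap W_\Lambda$. This measure has compact support and mass at most $1$. By Lemma \ref{iota}(a) and (b), it has density $O(1)$, and it is supported in
\begin{equation}\label{dualshell}
\{\zeta:b_0\Lambda^{-r}\leq|P(\zeta)|\leq b_0\Lambda^r\}.
\end{equation}
Set
$$J(y):=\int|\det(\zeta_1,\ldots,\zeta_n)|\,\d\nu_y(\zeta_1)\cdots\d\nu_y(\zeta_n).$$

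\noindent{\it Step 1: a point with small determinants.} Fix $x_1,\ldots,x_n\in\R^n$, and consider the map
$$y\mapsto\big(\log|P(x_1-y)|,\ldots,\log|P(x_n-y)|\big)$$
on the open set where it is defined. Its Jacobian is $|\det(\iota(x_1-y),\ldots,\iota(x_n-y))|$. The preimages of a given point at which the Jacobian is nonzero are nondegenerate solutions of a system $P(x_i-y)^2=a_i$, $1\leq i\leq n$. By B\'ezout's theorem there are at most $(2r)^n$ of them. The area formula gives
$$\int\big|\det(\iota(x_1-y),\ldots,\iota(x_n-y))\big|\prod_{i=1}^n\one_{W_\Lambda}(x_i-y)\,\d y\leq(2r)^n(2r\log\Lambda)^n.$$
Integrating over $(x_1,\ldots,x_n)\in E^n$, we obtain $\int J(y)\,\d y\lesssim1$.

By \eqref{pairs}, $\int_E\nu_y(\R^n)\,\d y\geq\eta$. So the points $y\in E$ with $\nu_y(\R^n)\geq\eta/2$ form a set of measure at least $\eta/2$. We can therefore fix $y$ such that $\nu:=\nu_y$ satisfies
\begin{equation}\label{goody}
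\nu(\R^n)\geq\eta/2,\qquad J(y)\lesssim1.
\end{equation}

\noindent{\it Step 2: an ellipsoid.} Let $Z$ be the zonoid with support function
$$h_Z(v)=\int|v\cdot\zeta|\,\d\nu(\zeta).$$
It is a symmetric convex body, with nonempty interior because $\nu$ is nonzero and absolutely continuous. Its volume is $\frac{2^n}{n!}J(y)$; see \cite[Section 5.3]{Sch}. By John's theorem and \eqref{goody}, there are $M\in\SL(n,\R)$ and $\lambda\lesssim1$ such that $Z\subset MB_\lambda$. If $e_1,\ldots,e_n$ is the standard basis, then
$$\int|M^{-1}\zeta|\,\d\nu(\zeta)\leq\sum_{i=1}^nh_Z(M^{-T}e_i)\leq n\lambda.$$
By Chebyshev's inequality, $\nu(MB_{R_1})\geq\eta/4$ for some $R_1$.

\smallskip

\noindent{\it Step 3: the ellipsoid comes from $G$.} The measure $\nu$ has bounded density and is supported in the set \eqref{dualshell}. Hence $|P\circ M|\lesssim1$ on a subset of $B_{R_1}$ of measure $\gtrsim1$. The Remez inequality \cite{BG} bounds the supremum of a polynomial on a ball by its supremum on a measurable subset, with a constant depending only on the degree, the dimension and the ratio of the measures. Thus $\|P\circ M\|\lesssim1$. By Lemma \ref{proper}, there are $g_1\in G$ and $R_2$ such that $MB_{R_1}\subset g_1B_{R_2}$. In other words,
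\begin{equation}\label{preimage}
\big|\{x\in(E-y)\cap W_\Lambda:\iota(x)\in g_1B_{R_2}\}\big|\geq\eta/4.
\end{equation}
Let $x$ belong to this set, and put $\zeta=g_1^{-1}\iota(x)$. Then $|\zeta|\leq R_2$ and $|P(\zeta)|\geq b_0\Lambda^{-r}$. By Lemma \ref{iota}(a) and (c),
$$g_1^Tx=\iota(\zeta)=\frac{\nabla P(\zeta)}{P(\zeta)},$$
so that $|g_1^Tx|\lesssim1$. The set in \eqref{preimage} is therefore contained in $gB_R$, where $g=g_1^{-T}\in G$ and $R$ depends only on $\Lambda$ and $\eta$. The proposition follows with $c=\eta/4$.
\end{proof}

\section{A refined restriction estimate}\label{sec:refined}

We now combine the last two sections. The first step is a restriction estimate whose main term involves no oscillation.

\begin{lemma}\label{refined}
For every $\varepsilon>0$ there exist $\Lambda>1$ and $C<\infty$ such that
\begin{equation}\label{refinedeq}
\int_\Sigma|\widehat F|^2\,\d\sigma\leq\varepsilon\big(\|F\|_1^2+\|F\|_2^2\big)+C\iint_{x-y\in W_\Lambda}|F(x)|\,|F(y)|\,\d x\,\d y,
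\end{equation}
for every $F\in L^1(\R^n)\cap L^2(\R^n)$.
\end{lemma}

\begin{proof}
Suppose first that $F$ is a Schwartz function. By \eqref{far} and \eqref{near}, we can choose $J$ such that
$$\sum_{j<-J}\|L_j\|_\infty\leq\frac\varepsilon2,\qquad(2\pi)^n\sum_{j>J}\|\mu_j\|_\infty\leq\varepsilon.$$
The terms of \eqref{form} with $j<-J$ contribute at most $\frac\varepsilon2\|F\|_1^2$. By Plancherel's theorem, those with $j>J$ contribute at most $\varepsilon\|F\|_2^2$. The kernel $L=\sum_{|j|\leq J}L_j$ is bounded, and by \eqref{vanish} there is $\Lambda$ such that $|L|\leq\frac\varepsilon2$ almost everywhere outside $W_\Lambda$. This proves \eqref{refinedeq} with $C=\|L\|_\infty$.

A general $F$ is a limit of Schwartz functions in $L^1\cap L^2$. Along such a sequence the right-hand side of \eqref{refinedeq} converges, and the Fourier transforms converge uniformly. Fatou's lemma completes the proof.
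\end{proof}

The next theorem is the only place where we use that $p$ is not an endpoint.

\begin{theorem}\label{inverse}
Let $p$ be an interior point of $\I$, and let $\eta>0$. There exist $R<\infty$ and $c>0$ with the following property. If $\|f\|_{L^2(\Sigma)}\leq1$ and $\|Tf\|_p\geq\eta$, then there is a symmetry $S$ such that
$$\int_{B_R}|T(Sf)(x)|\,\d x\geq c.$$
\end{theorem}

\begin{proof}
Choose $p_0,p_1\in\I$ with $p_0<p<p_1$, and write $u=Tf$. For $0<\delta<1$,
$$\int_{\{|u|<\delta\}}|u|^p+\int_{\{|u|>1/\delta\}}|u|^p\leq{\bf C}_{p_0}^{p_0}\,\delta^{p-p_0}+{\bf C}_{p_1}^{p_1}\,\delta^{p_1-p}.$$
Fix $\delta$, independent of $f$, so that the right-hand side is at most $\eta^p/2$. Then the set where $\delta\leq|u|\leq1/\delta$ has measure at least $\delta^p\eta^p/2$. Choose a bounded subset $E$ of it with
$$|E|=a:=\min\{1,\delta^p\eta^p/4\},$$
and let $F=\one_E\,u/|u|$. By duality,
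$$\delta a\leq\int Tf\,\overline F\,\d x\leq\|\widehat F\|_{L^2(\Sigma)}.$$
We have $|F|=\one_E$, so $\|F\|_1\leq1$ and $\|F\|_2\leq1$. Lemma \ref{refined} with $\varepsilon=(\delta a)^2/4$ gives
$$\big|\{(x,y)\in E\times E:x-y\in W_\Lambda\}\big|\geq\frac{(\delta a)^2}{2C},$$
where $\Lambda$ and $C$ do not depend on $f$. By Proposition \ref{geom}, there are $y\in\R^n$ and $g\in G$ such that $|E\cap(y+gB_R)|\geq c'$, where $R$ and $c'>0$ do not depend on $f$ either. Since $\det g=1$,
$$\int_{B_R}|u(y+gx)|\,\d x\geq\delta c'.$$
As we saw after Lemma \ref{iota}, $u(y+gx)=T(Sf)(x)$ for a suitable symmetry $S$.
\end{proof}

\section{End of the proof: concentration-compactness}\label{sec:cc}

It remains to convert Theorem \ref{inverse} into a nonzero weak limit. For this we need a local compactness property of $T$, which holds because $\sigma$ thins out at infinity.

\begin{lemma}\label{local}
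Assume that $\I$ is nonempty. If $f_k\rightharpoonup0$ weakly in $L^2(\Sigma)$, then $Tf_k\to0$ in $L^2(B_R)$ for every $R$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{thin}
\gamma(N):=\sup_{|\xi|\geq N}\sigma(\xi+B_1)\to0,\qquad\text{as }N\to\infty.
\end{equation}
By the coarea formula, $\sigma$ has density $|\nabla\varrho|^{-1}=r|\iota|^{-1}$ with respect to surface measure on $\Sigma$. The area of the algebraic hypersurface $\{P^2=1\}$ inside any unit ball is $O(1)$, by Crofton's formula. Moreover, $\iota$ is a homeomorphism from $\{|P|=1\}$ onto the closed set $\{|P|=b_0\}$. Hence $|\iota(\xi)|\to\infty$ as $|\xi|\to\infty$ in $\Sigma$, and \eqref{thin} follows.

Choose a Schwartz function $\phi$ with $|\phi|\geq1$ on $B_R$ and $\supp\widehat\phi\subset B_1$. Suppose that $f$ has compact support contained in $\{|\xi|\geq N+1\}$. The Fourier transform of $\phi\,Tf$ is $\widehat\phi*(f\sigma)$, which vanishes for $|\xi|<N$. By the Cauchy--Schwarz inequality,
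$$|\widehat\phi*(f\sigma)(\xi)|^2\leq\|\widehat\phi\|_\infty^2\,\gamma(N)\int_{\xi+B_1}|f|^2\,\d\sigma.$$
Integrating in $\xi$, we obtain
\begin{equation}\label{tail}
\|Tf\|_{L^2(B_R)}^2\leq C_R\,\gamma(N)\,\|f\|_{L^2(\Sigma)}^2.
\end{equation}
By density, \eqref{tail} holds for every $f\in L^2(\Sigma)$ which vanishes on $B_{N+1}$.

The sequence $\{f_k\}$ is bounded. For fixed $N$, the functions $T(f_k\one_{B_{N+1}})$ are uniformly bounded and converge to zero pointwise, hence in $L^2(B_R)$. By \eqref{thin} and \eqref{tail}, the remaining part of $Tf_k$ is small in $L^2(B_R)$, uniformly in $k$, when $N$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\{f_k\}$ be an extremizing sequence. We may assume that $\|Tf_k\|_p\geq{\bf C}_p/2$ for all $k$. By Theorem \ref{inverse}, there are $R$, $c>0$ and symmetries $S_k$ such that the extremizing sequence $\varphi_k:=S_kf_k$ satisfies
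\begin{equation}\label{nonvanishing}
\int_{B_R}|T\varphi_k|\,\d x\geq c,\qquad\text{for all }k.
\end{equation}
Passing to a subsequence, we may assume that $\varphi_k\rightharpoonup f$ weakly in $L^2(\Sigma)$. By Lemma \ref{local}, $T\varphi_k\to Tf$ in $L^2_{\rm loc}(\R^n)$. In view of \eqref{nonvanishing}, $f\neq0$. After passing to a further subsequence, $T\varphi_k\to Tf$ almost everywhere.

Let $a:=\|f\|_{L^2(\Sigma)}^2\in(0,1]$. By weak convergence, $\|\varphi_k-f\|_{L^2(\Sigma)}^2\to1-a$. The Br\'ezis--Lieb lemma \cite{BrL} then yields
$${\bf C}_p^p=\|Tf\|_p^p+\lim_{k\to\infty}\|T(\varphi_k-f)\|_p^p\leq{\bf C}_p^p\big(a^{p/2}+(1-a)^{p/2}\big).$$
Since $p>2$ and $a>0$, this is possible only if $a=1$. Hence $\varphi_k\to f$ in $L^2(\Sigma)$, and $f$ is an extremizer.
\end{proof}

\end{document}
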